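# Arbitrary sequences of adaptive chimera transitions in FitzHugh–Nagumo rings with Hebb–Oja coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

Recent simulations show that slow Hebb–Oja adaptation drives a ring of FitzHugh–Nagumo oscillators through a few chimera states separated by abrupt transitions. We prove that the same equations realize every finite sequence of such states on a sufficiently large ring. Outside a set of permanently locked nodes, whose fraction can be made arbitrarily small, one may prescribe the incoherent domains of each stage, their phase velocity profiles and the relative transition times. The sequence is followed from an open set of initial conditions for all sufficiently slow adaptation. The transitions can be made arbitrarily abrupt, uniformly in the network size, and each stage becomes permanent if learning is stopped. The result covers the node and coupling parameters used in the simulations and extends to other limit-cycle oscillators. For the asymptotic weights, we give an exact form of the inverse law in the Oja parameter $\alpha$. For two-cluster solutions in the relaxation regime, we prove that the limiting mean weight jumps at a time scale proportional to $\alpha^2/\sigma_c$, where $\sigma_c$ is the coupling constant.

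## 1 Introduction

In an adaptive network the links change in response to the activity they carry. When they change slowly, the network may visit several collective regimes before it settles. The present study asks which successions of regimes a simple learning rule can produce.

The rule considered here follows Hebb's proposal that joint activity strengthens a synapse [1]. It includes the forgetting term with which Oja kept the weights bounded [2].

The regimes of interest are chimera states, in which locked and drifting domains coexist [3]. In FitzHugh–Nagumo (FHN) rings they are recognized by their mean phase velocity profiles, and the number of drifting domains is their multiplicity [4]. Ashwin and Burylko made the frequency criterion rigorous [5], and Bick constructed heteroclinic switching between chimeras using nonpairwise coupling [6]. In adaptive networks, changing chimera patterns have been found numerically [7–9]. Weights have also been designed to produce prescribed phase-locked patterns [10], and an added slow layer has been used to program the order in which stored patterns are visited [11].

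The closest work is that of Provata, Boulougouris and Hizanidis [12], which follows a study of integrate-and-fire networks [13]. They simulated the FHN ring with Hebb–Oja coupling and observed abrupt transitions between chimeras of different multiplicity. They also fitted an inverse power law in $\alpha$ to the limiting mean weight, and found that this weight jumps as adaptation is slowed. They left open whether the transitions persist at infinite size and whether they occur for other oscillators.

Our main result, Theorem 1, proves that such transitions exist and that their order, patterns and relative timing can be prescribed. It answers both questions affirmatively, for open sets of suitably constructed initial conditions. Theorem 2 proves a jump of the limiting weight and gives its scaling. A critical learning rate separating one cluster from two was found earlier in a Hebbian Kuramoto model by Niyogi and English [14]. Here the threshold is derived from the FHN equations.

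Section 2 presents the model and its reduction to phases. Sections 3.1 and 3.2 state and prove the main theorem. Sections 3.3 and 3.4 treat the adaptivity parameters, and Sec. 3.5 discusses the scope of the results. Open problems are listed in the Conclusions. No simulations are used.

## 2 Model and Methods

### 2.1 The adaptive FitzHugh–Nagumo ring

The model of [12] has $N>2R$ nodes, with indices taken modulo $N$:

$$
\begin{pmatrix}\epsilon\dot u_j\\ \dot v_j\end{pmatrix}
=\begin{pmatrix}u_j-u_j^3/3-v_j\\ u_j+\gamma\end{pmatrix}
+\frac{\sigma_c}{2R}\sum_{k=j-R}^{j+R}\sigma_{jk}
\begin{pmatrix}\cos\phi&\sin\phi\\-\sin\phi&\cos\phi\end{pmatrix}
\begin{pmatrix}u_k-u_j\\ v_k-v_j\end{pmatrix},
\tag{1}
$$

$$
\tau\dot\sigma_{jk}=u_ju_k-\alpha u_j^2\sigma_{jk}.
\tag{2}
$$

We assume $\epsilon,\alpha,\tau>0$, $\sigma_c\ne0$ and $|\gamma|\le4/5$. The working values in [12] are $\epsilon=0.01$, $\gamma=0.5$, $\phi=\pi/2-0.1$, $\sigma_c=0.2$, $\alpha=1$, $N=1024$ and $R=260$. We write $X_j=(u_j,v_j)$, and $g_{jk}=\sigma_c\sigma_{jk}$ for the effective weights.

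### 2.2 Quantitative description

An isolated node is a cubic Liénard system. For $|\gamma|<1$ it has exactly one limit cycle, which is attracting [15]. Denote it by $X^0(t)=(u(t),v(t))$, its period by $T$, and averages over a period by $\langle\cdot\rangle$. Put $x=u+\gamma=\dot v$.

Lemma 1 below shows that the cycle is exponentially stable. It therefore has a smooth asymptotic phase $\Theta$, with $\Theta(X^0(t))=t$. By the adjoint equation, the gradient of $\Theta$ on the cycle is $(\epsilon\dot z,z)$, where $z$ is the periodic solution of

$$
\epsilon\ddot z=(u^2-1)\dot z-z,\qquad \epsilon\dot z\dot u+zx=1.
\tag{3}
$$

Define
$$C(\chi)=\langle u(t)u(t+\chi)\rangle,\qquad J(\chi)=\langle z(t)x(t+\chi)\rangle .$$
Let $H(\chi)$ be the mean change of phase velocity caused by a unit link from a node leading by $\chi$. Projecting the coupling in (1) on the phase gradient and integrating by parts gives

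$$
H(\chi)=\cos\phi\Big[J'(0)-J'(\chi)+\int_0^\chi J\Big]-2\sin\phi\,[J(\chi)-J(0)].
\tag{4}
$$

These functions are analytic and $T$-periodic, with $H(0)=0$ and $C(0)>0$.

**Lemma 1.** *The cycle is exponentially stable, and $H\not\equiv0$ for every $\phi$.*

*Proof.* Put $F(x)=x^3/3-\gamma x^2-(1-\gamma^2)x$ and $y=v+\gamma-\gamma^3/3$. Then $\epsilon\dot x=-F-y$ and $\dot y=x$. We use a Dulac-type argument.

If the nontrivial Floquet multiplier were 1, the function $m=\exp(\int F'(x)\,dt/\epsilon)$ would be periodic. Direct differentiation gives
$$
\epsilon\dot m=mF',\qquad \epsilon\frac{d}{dt}(m\dot x)=-mx,\qquad
\epsilon\frac{d}{dt}\big[m(x^2-y\dot x)\big]=m\big(\tfrac23x^4-\gamma x^3\big).
$$
The moments of $x$ under the probability measure proportional to $m\,dt$ would then satisfy $m_1=0$, $m_2=1-\gamma^2$ and $m_4=\frac32\gamma m_3$. The mean of $(x^2-\frac34\gamma x-m_2)^2$ would be $m_2(\frac{25}{16}\gamma^2-1)\le0$, which is impossible. So the attracting cycle is hyperbolic.

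By (4), $H'=\cos\phi\,(J-J'')-2\sin\phi\,J'$. The symbol $(1+k^2)\cos\phi-2ik\sin\phi$ has no real zero $k\neq0$, and $J$ has zero mean. Hence $H\equiv0$ would force $J\equiv0$. But (3) gives $J(0)-\epsilon J''(0)=1$. ∎

Let $\Theta_j(t)$ be the continuous real lift of $\Theta(X_j(t))$. We need standard averaging [16] in a form that is uniform in time and in $N$.

**Lemma 2.** *Let $\delta$ be small and put $\mu=(|\sigma_c|+\alpha\delta)/\tau$. Suppose that all nodes start within $\delta$ of the cycle. As long as all $|g_{jk}|\le\delta$, there are functions $\theta_j=\Theta_j-t+O(\delta)$ and $\tilde g_{jk}=g_{jk}+O(\mu)$ such that*

$$
\dot\theta_j=\frac1{2R}\sum_k g_{jk}H(\theta_k-\theta_j)+O(\delta^2+\mu),
\tag{5}
$$

$$
\dot{\tilde g}_{jk}=\frac{\sigma_cC(\theta_k-\theta_j)-\alpha C(0)\tilde g_{jk}}{\tau}+O\big(\mu(\delta+\alpha/\tau)\big).
\tag{6}
$$

*The constants depend only on $\epsilon,\gamma,\phi$. Equation (5) remains valid after the weights are frozen.*

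*Proof.* Each node receives a forcing of size $O(\delta)$, so it stays within $O(\delta)$ of the cycle. Thus
$$\dot\Theta_j=1+\frac1{2R}\sum_kg_{jk}\,p(\Theta_j,\Theta_k)+O(\delta^2),$$
where $p$ is smooth and doubly periodic, with diagonal average $\bar p(\chi)=\langle p(t,t+\chi)\rangle=H(\chi)$.

For any smooth doubly periodic $p$, the function
$$q_p(a,a')=\int_0^a[p(t,t+a'-a)-\bar p(a'-a)]\,dt$$
is also smooth and doubly periodic. It satisfies $\frac d{dt}q_p(\Theta_j,\Theta_k)=p-\bar p+O(\delta)$. With $p_1=u(a)u(a')$ and $p_2=u(a)^2$, set
$$
\theta_j=\Theta_j-t-\frac1{2R}\sum_kg_{jk}q_p,\qquad
\tilde g_{jk}=g_{jk}-\frac{\sigma_cq_{p_1}-\alpha g_{jk}q_{p_2}}\tau,
$$
all evaluated at $(\Theta_j,\Theta_k)$. Differentiating and using $\dot g_{jk}=O(\mu)$ gives (5) and (6). ∎

### 2.3 Working layouts

Some nodes will stay locked throughout. Fix the number $n$ of transitions and a block size $b\ge1$. A *hub* is an arc made of $n+9$ consecutive blocks of $b$ nodes, named in order
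$$S^-,\ S^+,\ S^0,\ B,\ P_1,\ P_2,\ P_3,\ K_0,\dots,K_{n+1}.$$
Its two *shadows* are the translated arcs $E^\pm=(S^-\cup S^+)\pm R$.

A *layout* consists of $M$ hubs in cyclic order with two properties:

1. All hubs and shadows are pairwise disjoint.
2. Two consecutive hubs, together with the gap between them, span at most $R+1$ nodes.

Nodes outside the hubs and shadows are called *free*. A layout only labels nodes and does not change Eqs. (1) and (2).

For $N=1024$ and $R=260$, take $b=1$ and start the hubs at $0,205,410,615,820$. The shadows are pairs of nodes starting at $56,150,260,355,465,560,670,764,875,969$. This is a layout for every $n\le46$, and it leaves ten free arcs of at least 53 nodes.

If $N\to\infty$ with $R/N\to r\in(0,1/2)$, layouts exist for every $n$. Choose $M$ points $y_i$ on a circle of unit length, with gaps smaller than $r/2$, such that the $3M$ points $y_i,y_i\pm r$ are distinct. Start the hubs at $\lfloor Ny_i\rfloor$ and take $b=\lfloor c'N\rfloor$ with $c'$ small. Then $M$ is fixed and $b/R$ is bounded below. The fraction of nodes that are not free is at most $M(n+13)c'$, which is as small as we wish.

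## 3 Results

### 3.1 Prescribed sequences of transitions

Fix a layout and choose:

- relative transition times $0=r_0<r_1<\dots<r_{n+1}=1$;
- a tolerance $0<\beta<\frac14\min_l(r_{l+1}-r_l)$;
- for each $l=0,\dots,n$, a profile $p_l(j)\in\{0\}\cup[2\beta,1]$, arbitrary on free nodes and zero elsewhere.

Let $j_0$ be a node in block $P_1$ of the first hub, and put $\Psi_j=\Theta_j-\Theta_{j_0}$. Let $T_H$ be the least period of $H$.

**Theorem 1.** *There are constants $c>0$, $\omega\ne0$ and $\tau_0$, and a nonempty open set of initial conditions for (1)–(2), with the following properties. For every $\tau\ge\tau_0$ and every stage*
$$I_l=[\,c\tau(r_l+\beta),\ c\tau(r_{l+1}-\beta)\,]:$$

*(a) For all $t<t'$ in $I_l$,*
$$
\big|\Psi_j(t')-\Psi_j(t)-\omega p_l(j)(t'-t)\big|\le
\begin{cases}2T,&p_l(j)=0,\\ 2T+\beta|\omega|(t'-t),&p_l(j)>0.\end{cases}
$$

*(b) Any two free nodes of the same gap with $p_l=0$ have phases within $\beta$ of each other, modulo $T_H$, for at least a fraction $1-\beta$ of $I_l$.*

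*(c) If the weights are frozen at any instant of $I_l$, then (a) holds at all later times.*

*(d) The constants $c,\omega,\tau_0$ and a bound on the initial weights can be chosen independently of the profiles. They depend on the ring only through $M$ and a lower bound for $b/R$.*

Nodes with $p_l=0$ are thus locked, and the others drift with the prescribed mean phase velocities. The multiplicity of stage $l$ is the number of arcs on which $p_l>0$. It may rise, fall or vanish in any order. The succession of six, then three, then two domains, similar to that seen in [12], is one example on the ring of 1024 nodes.

Each transition is confined to a fraction $2\beta$ of the run. By (c), the transitions are caused by learning. By (d), they keep this sharpness as $N\to\infty$, with $\tau$ fixed and the weights bounded.

### 3.2 Construction of the transitions

We first build a phase-locked backbone. Two of its blocks have slightly different neighborhoods, so Hebbian growth slowly separates their phases. This separation trips the blocks $K_i$ one after another, and these lock or release the free nodes.

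**Step 1: scaling.** Take $|g_{jk}(0)-\delta W_{jk}|<\delta\rho^2$, where $\rho$ is small and $W$ is specified below. The matrix $W$ may depend on $\rho$, but not on $\delta$ or $\tau$. Put
$$c=\rho\delta/|\sigma_c|,\qquad s=\delta t,\qquad L=\delta c\tau .$$
For $t\le c\tau$, Eq. (2) changes each $g_{jk}$ by $O(\rho\delta)$. By continuation, Lemma 2 therefore applies throughout, with a multiple of $\delta$ in place of $\delta$.

Integrate (6) and insert the result in (5). The error in $d\theta_j/ds$ is $O(\rho^2)$ plus a $\rho$-dependent multiple of $\delta+1/(\delta\tau)$. Choosing $\delta$ small and then $\tau$ large, we obtain

$$
\frac{d\theta_j}{ds}=\frac1{2R}\sum_k\big[W_{jk}+\rho\Lambda_{jk}(s)\big]H(\theta_k-\theta_j)+O(\rho^2),
\tag{7}
$$

$$
\Lambda_{jk}(s)=\frac{\operatorname{sgn}\sigma_c}{L}\int_0^{Lr(s)}C(\theta_k-\theta_j)\,ds'.
$$

Here $r(s)=s/L\le1$. If the weights are frozen, the same equations hold for all later times with $r$ held constant. We treat both cases together. Note that $|\Lambda_{jk}|\le C(0)$.

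We call $\frac1{2R}\sum_kW_{jk}H(\theta_k-\theta_j)$ the *input* of node $j$. Every input below is a linear combination of block averages of $H(\theta_k-\theta_j)$. This defines $W$, with all other entries zero. Property 2 of the layout guarantees that the links used exist.

**Step 2: a rotating backbone.** Since $H$ is analytic and nonconstant, $HH'$ has finitely many zeros. Choose $\Omega=\pm1$ so that
$$\mathcal I=\{\chi:\ \Omega H(\chi)H'(\chi)>0\}$$
has measure at least $T/2$ on the circle. This set is a finite union of open arcs. The set $\mathcal I+\mathcal I$ contains the sum of $\mathcal I$ and an interval, so its measure exceeds $T/2$ and it meets $-\mathcal I$. Hence there are $\chi_1,\chi_2,\chi_3\in\mathcal I$ with $\chi_1+\chi_2+\chi_3\equiv0\pmod T$.

The *backbone* consists of the shadows and all hub blocks other than the $K_i$. Each of these groups is given a parent block and a lag in $\mathcal I$:

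| Group | Parent | Lag |
|---|---|---|
| $P_1,P_2,P_3$ of the first hub | $P_2,P_3,P_1$, respectively | $\chi_1,\chi_2,\chi_3$ |
| $P_i$ of a later hub | $P_1$ of the preceding hub | $\chi_1$ |
| $S^-,S^+$ | $P_1$ of the same hub | $\chi_1$ |
| $S^0$ | $P_1$ of the same hub | $\chi_1-\sqrt\rho$ |
| $B$ | $S^-$ of the same hub | $\chi_B$, chosen in Step 5 |
| a shadow | $P_1$ of the hub preceding its gap | chosen in Step 3 |

A node with lag $\chi$ receives as input the average of $\Omega H(\theta_k-\theta_j)/H(\chi)$ over its parent.

The lags around the only cycle of parents sum to zero. So there are phases $a_j$, constant on groups, with $a_{j_0}=0$ and $a_{\rm parent}-a_j\equiv\chi$. Start each backbone node within $\rho^2$ of $a_j$. The deviations $y_j=\theta_j-\Omega s-a_j$ obey
$$
\frac{dy}{ds}=\mathcal Ly+O\big((\operatorname{osc}y)^2+\rho\big),\qquad \operatorname{osc}y=\max_j y_j-\min_j y_j .
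$$
Here $\mathcal L$ generates the Markov chain that jumps to a uniformly chosen node of the parent at rate $\Omega H'(\chi)/H(\chi)>0$.

From any node, block $P_1$ of the first hub is reached after between 1 and $M+3$ jumps. The law of the chain at time 1 therefore dominates a fixed positive multiple of the uniform law on that block. By Doeblin's argument, $e^{s\mathcal L}$ contracts $\operatorname{osc}$ exponentially, with constants independent of the block size. Variation of constants gives $\operatorname{osc}y=O(\rho)$ at all times. With $\Phi=\theta_{j_0}$, the backbone satisfies

$$
\theta_j=\Phi+a_j+O(\rho),\qquad d\Phi/ds=\Omega+O(\rho).
\tag{8}
$$

This holds whatever the other nodes do.

**Step 3: learning separates $S^-$ from $S^+$.** Put $\hat H=\Omega H/H(\chi_1)$ and $\lambda=\hat H'(\chi_1)>0$. In a given hub, let $a_S$ be the common value of $a_j$ on $S^\pm$, and let $a_S+a^\pm$ be its values on $E^\pm$.

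The analytic function $\Gamma=CH$ vanishes at 0 but not identically, so it is nonconstant on every interval. We can therefore choose the lags of the shadows so that $\Gamma(a^+)\ne\Gamma(a^-)$.

For $j\in S^-$ let $d_j=\theta_{j+b}-\theta_j$, which is $O(\rho)$ by (8). Subtract Eq. (7) for $j$ from Eq. (7) for $j+b$. There are three contributions.

- The inputs differ by $-\lambda d_j+O(\rho^2)$.
- For a common neighbor $k$ we have $\Lambda_{j+b,k}-\Lambda_{jk}=O(\rho)$, because $d_j=O(\rho)$ at all earlier times. The common neighbors, drifting or not, therefore contribute $O(\rho^2)$ in total.
- The remaining neighbors are $b$ nodes of $E^+$ for $j+b$ and $b$ nodes of $E^-$ for $j$. For these, (8) gives $\Lambda H=\operatorname{sgn}(\sigma_c)\,r\,\Gamma(a^\pm)+O(\rho)$.

Hence
$$
\frac{dd_j}{ds}=-\lambda(d_j-\rho\kappa r)+O(\rho^2),\qquad
\kappa=\operatorname{sgn}(\sigma_c)\frac{b\,[\Gamma(a^+)-\Gamma(a^-)]}{2R\lambda}\neq0 .
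$$
We have $d_j(0)=O(\rho^2)$, and $0\le dr/ds\le1/L\le\rho$ for large $\tau$. It follows that

$$
d_j=\rho\kappa\,r(s)+O(\rho^2).
\tag{9}
$$

**Step 4: abrupt switching.** For a block $Y$, write $[Y]$ for the average of $\hat H(\theta_k-\theta_j)$ over $k\in Y$. Give each node of $K_i$ the following input from its own hub, with a large gain $A$:
$$
[S^-]+\frac A{\rho\kappa}\big([S^+]-[S^-]\big)-\frac{Ar_i}{\sqrt\rho}\big([S^0]-[S^-]\big).
$$
Let $\chi=\Phi+a_S-\theta_j$. By (8) and (9), the two differences equal $\rho\kappa r\hat H'(\chi)+O(\rho^2)$ and $\sqrt\rho\,\hat H'(\chi)+O(\rho)$. Therefore

$$
\frac{d\chi}{ds}=\Omega-\hat H(\chi)-A(r-r_i)\hat H'(\chi)+O(A\sqrt\rho).
\tag{10}
$$

Let $(\chi_-,\chi_+)$ be the maximal interval containing $\chi_1$ on which $\hat H'>0$. At its endpoints $\hat H'=0$, and
$$\hat H(\chi_-)<\Omega=\hat H(\chi_1)<\hat H(\chi_+).$$
The interval is thus forward invariant under (10) for small $\rho$. Start $\chi$ within $\rho^2$ of $\chi_1$.

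Given a small $e>0$, choose $A$ so that
$$\tfrac12A\beta\min_{[\chi_-+e,\ \chi_+-e]}\hat H'>1+\max|\Omega-\hat H| .$$
If $r-r_i\ge\beta/2$ and $\rho$ is small, the right side of (10) is negative and bounded away from zero on $[\chi_-+e,\chi_+]$. If $r-r_i\le-\beta/2$, it is positive and bounded away from zero on $[\chi_-,\chi_+-e]$.

The time needed to cross these intervals is bounded independently of $\tau$, so it is less than $\beta L/2$ for large $\tau$. Throughout stage $l$ we then have

$$
|\chi-\chi_-|\le e\ \text{ on }K_0,\dots,K_l,\qquad
|\chi-\chi_+|\le e\ \text{ on }K_{l+1},\dots,K_{n+1}.
\tag{11}
$$

**Step 5: the free nodes.** Give a free node $j$ the following input from the hub preceding its gap:
$$\Omega\Big(\eta[B]+\sum_{i=0}^n\xi_{ji}\big([K_i]-[K_{i+1}]\big)\Big).$$
By (11), in stage $l$ every term of the sum with $i\ne l$ is $O(e)$. So $\psi=\theta_j-\Phi-a_S$ obeys

$$
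\frac{d\psi}{ds}=-\Omega\,G_{\xi_{jl}}(\psi)+O(e+\rho),
\tag{12}
$$

where
$$
G_\xi(\psi)=1-\eta\hat H(-\chi_B-\psi)-\xi Q(\psi),\qquad
Q(\psi)=\hat H(-\chi_--\psi)-\hat H(-\chi_+-\psi).
$$

The function $Q$ has zero mean and $Q(-\chi_--\chi_+)>0$. Its maximum is therefore positive and is attained at finitely many points modulo $T_H$. By analyticity, all but finitely many $\chi_B\in\mathcal I$ make the values of $\hat H(-\chi_B-\psi)$ at these points distinct. Fix such a $\chi_B$, and let $\psi_*$ be the point with the largest value.

For small $\eta>0$, the function $G_\xi$ is positive when
$$0\le\xi<\xi_*:=\min_{Q(\psi)>0}\frac{1-\eta\hat H(-\chi_B-\psi)}{Q(\psi)} .$$
Compare a minimizer $\psi$ with $\psi_*$. This gives $\hat H(-\chi_B-\psi)\ge\hat H(-\chi_B-\psi_*)$, and $Q(\psi)\to\max Q$ as $\eta\to0$. Hence the minimizers tend to $\psi_*$ modulo $T_H$.

Let $\mathcal N$ be the open neighborhood of $\psi_*+T_H\mathbb Z$ of radius $\frac14\min(\beta,T_H)$, and define
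$$\nu(\xi)=T\Big/\int_0^T\frac{d\psi}{G_\xi(\psi)},\qquad 0\le\xi<\xi_* .$$
Fix $\eta$ so small that all minimizers lie in $\mathcal N$ and $\nu(0)>1-\beta/2$.

*Locked nodes.* If $p_l(j)=0$, take $\xi_{jl}$ to be a fixed number slightly above $\xi_*$. Then $G$ is positive outside $\mathcal N$ and negative at some point of each component of $\mathcal N$.

For small $e$ and $\rho$, Eq. (12) has periodically repeated barriers in both directions, so $\psi$ changes by at most $T$ during the stage. Also, $\psi$ crosses the boundary of $\mathcal N$ in one direction only, and cannot pass through a whole component. Its total time outside $\mathcal N$ is therefore bounded independently of $L$. This gives (b) for large $\tau$.

*Drifting nodes.* The function $\nu$ is continuous. It tends to 0 as $\xi\uparrow\xi_*$, because $G_{\xi_*}$ is smooth and has a zero. If $p_l(j)>0$, let $\xi_{jl}$ be the least solution of $\nu(\xi)=\min\{p_l(j),\nu(0)\}$. Since $p_l(j)\ge2\beta$, these values lie in a fixed compact subset of $[0,\xi_*)$.

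By (12), the function $\Pi(\psi)=\nu\int_0^\psi d\psi'/G(\psi')$ satisfies
$$d\Pi/ds=-\Omega\nu+O(e+\rho).$$
It is increasing and $\Pi(\psi+T)=\Pi(\psi)+T$, so increments of $\Pi$ and of $\psi$ differ by at most $T$. For small $e$ and $\rho$, this gives (a) with $\omega=-\Omega\delta$.

**Step 6: conclusion.** For nodes that are not free, (a) follows from (8) and the invariance of $(\chi_-,\chi_+)$. Passing from $\theta_j$ to $\Theta_j$ changes phase differences by $O(\delta)$. Freezing the weights holds $r$ constant, so (11) and (12) persist, which proves (c).

The constants are chosen in this order: the lags other than that of $S^0$, then $\eta$ and the $\xi_{jl}$, then $e$, $A$, $\rho$, $\delta$ and $\tau_0$. The ring enters only through $M$ and $b/R$, which proves (d).

All requirements on the initial data are open conditions, and none involves $\tau$. The initial phases of the free nodes are unrestricted. ∎

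### 3.3 Effects of the Oja parameter

The stationarity condition for (2), noted in [2, 12], leads to an exact version of the inverse law. Take any bounded solution. Let an overbar denote the average over all links and over $[0,t_i]$, in the limit along a sequence $t_i\to\infty$ for which the averages below converge. Assume $\overline{u_j^2}>0$, and define
$$
\sigma_{\rm av}=\frac{\overline{u_j^2\sigma_{jk}}}{\overline{u_j^2}},\qquad
V=\frac{\overline{u_j^2(\sigma_{jk}-\sigma_{\rm av})^2}}{\overline{u_j^2}},\qquad
\mathcal D=\frac{\overline{(u_j-u_k)^2}}{2\,\overline{u_j^2}} .
$$
These are the activity-weighted mean and variance of the weights, and the synchronization error.

**Proposition.** *For all parameter values,*
$$
\sigma_{\rm av}=\frac{1-\mathcal D}{\alpha},\qquad V\le\frac{\mathcal D(2-\mathcal D)}{\alpha^2}.
$$

*Proof.* Averaging (2) gives $\overline{u_ju_k}=\alpha\overline{u_j^2\sigma_{jk}}$. On the ring $\overline{u_k^2}=\overline{u_j^2}$, and the first formula follows.

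Multiplying (2) by $\sigma_{jk}$ and averaging gives $\alpha\overline{u_j^2\sigma_{jk}^2}=\overline{u_k\,u_j\sigma_{jk}}$. By the Cauchy–Schwarz inequality, $\alpha^2\overline{u_j^2\sigma_{jk}^2}\le\overline{u_j^2}$. That is, $V+\sigma_{\rm av}^2\le\alpha^{-2}$. ∎

The mean-field value $1/\alpha$ is thus an upper bound for $\sigma_{\rm av}$. It is attained exactly when the potentials synchronize in mean square.

### 3.4 Effects of the adaptation time scale

We now start from homogeneous weights. In this section $\gamma=1/2$, $0\le\phi\le\pi/2$, $\sigma_c>0$ and $N$ is even.

We use the classical description of relaxation oscillations [17]. As $\epsilon\to0$ the cycle tends to a loop with two slow branches, on which $(1-u^2)\dot u=x$. The potential $u$ runs from 2 to 1, jumps to $-2$, runs to $-1$ and jumps back to 2. The period converges, and $u$ and $\dot u$ converge locally uniformly away from the jump times. Integration gives the durations of the upper and lower branches,
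$$T_+=1-\tfrac34\ln\tfrac53\approx0.617,\qquad T_-=2-\tfrac34\ln3\approx1.176 .$$
Put $h(\Delta)=H(\Delta)-H(-\Delta)$.

**Lemma 3.** *There is $\Delta_*\in(0,T_+)$ with the following property. For small $\epsilon$, the function $C$ has exactly one zero $\Delta_0$ in $(0,T/2]$, it is negative on $(\Delta_0,T-\Delta_0)$, and $\Delta_0\to\Delta_*$ as $\epsilon\to0$. Moreover, $h>0$ on any given compact subset of $(0,T_+)$ for small $\epsilon$.*

*Proof.* **Limit of $z$.** The limit $z\to1/x$ appears in Izhikevich's phase equations for relaxation oscillators [18]. We prove it in the form needed.

For any solution of the differential equation in (3), the quantity $\epsilon\dot z\dot u+zx$ is conserved. The energy $\mathcal E=\epsilon\dot z^2+z^2$ satisfies $\dot{\mathcal E}=2(u^2-1)\dot z^2$. Since the time spent in $|u|<1$ is $o(1)$, the energy grows backward in time by at most a factor $e^{o(1/\epsilon)}$ per period.

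The backward monodromy matrix $\mathsf M$ has eigenvalues 1 and $\mu_0=\exp(-\oint(u^2-1)\,dt/\epsilon)\to0$. The normalized periodic solution is obtained by applying $(\mathsf M-\mu_0)/(1-\mu_0)$ to the data $z=1/x$, $\dot z=0$ at the middle of a branch. It therefore has $\mathcal E\le e^{o(1/\epsilon)}$ at all times.

By (3), $Y=\dot z/x$ obeys $\epsilon\dot Y=(u^2-1)Y-x^{-2}$. Inside a branch this equation contracts backward in time at a rate of order $1/\epsilon$, which overcomes the factor $e^{o(1/\epsilon)}$. So $Y\to1/[x^2(u^2-1)]$. With the normalization in (3), this shows that $z\to1/x$ in $C^1$, locally away from the jumps.

The function $z$ is also uniformly bounded. At a maximum of $|z|$ we have $\dot z=0$, and hence $z=1/x$. This is bounded unless $|x|<1/4$. In that case the orbit is in mid-jump and leaves $|u|<1$ within time $O(\epsilon)$. During that time $\mathcal E$ falls by at most a bounded factor. It is then nondecreasing until the middle of the next branch, where it is bounded.

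Consequently $J$ and $C$ converge uniformly. For $0<|\chi|<T_+$, the two factors in each correlation jump at different times. Using a partition of unity, we can always place the derivative on the factor that converges in $C^1$. So $J'$ and $C'$ converge locally uniformly there. It remains to check the signs in the limit, where $T=T_++T_-$.

**Sign of $C$.** For $0<\Delta<T_+$ we have $TC'(\Delta)=\oint u(t-\Delta)\,du(t)$. Each jump contributes at most $-3$, and the two branches together at most 4. Hence $C'<0$.

For $T_+\le\Delta\le T_-$, put $m=T_--T_+$. Both factors lie on the lower branch for a time $m$, contributing at most $4m$ to $TC$. On each of the two remaining intervals, of length $T_+$, one factor traverses the whole upper branch while the other is on the lower branch.

We use $|u_1u_2|\ge|u_1|+|u_2|-1$ for $|u_1|,|u_2|\ge1$. Since $\int|x|\,dt=4/3$ on each branch, $\oint|u|\,dt=8/3+m/2$. The omitted part of the lower branch accounts for at most $2m$ of this integral. Thus
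$$TC\le4m-2\big(\tfrac83+\tfrac m2-2m-T_+\big)=7m+2T_+-\tfrac{16}3<-0.18 .$$
As $C$ is even and $C(0)>0$, the claims about $C$ follow.

**Sign of $h$.** Fix $0<\Delta<T_+$ and let $y(t)=x(t-\Delta)/x(t)$. Then $J(-\Delta)=\langle y\rangle$ and $J(\Delta)=\langle1/y\rangle$. With $D=\langle y-1/y\rangle$ and $E=\langle y+1/y\rangle$, Eq. (4) gives
$$h=\cos\phi\Big[-E'(\Delta)+\int_0^\Delta E\Big]+2\sin\phi\,D(\Delta).$$
Let $x_\pm(s)$ be the value of $|x|$ at time $s$ after landing on the upper or lower branch. These functions decrease, from $5/2$ to $3/2$ and from $3/2$ to $1/2$ respectively.

When $t$ and $t-\Delta$ lie on the same branch, $y>1$. At time $s\in(0,\Delta)$ after the two jumps, the integrands of $D$ are $y_1-1/y_1$ and $-(y_2-1/y_2)$, where
$$y_1=\frac{x_+(s)}{x_-(T_--\Delta+s)}\ \ge\ y_2=\frac{x_+(T_+-\Delta+s)}{x_-(s)} .$$
Hence $D>0$.

In $TE'$, each jump changes $y+1/y$ from at least 2 to at most $-2$, and so contributes at most $-4$. The branches contribute $\int(y-1/y)\,\big|d\ln|x|\big|$. The integrand is at most $24/5$ on the upper branch and $8/3$ on the lower one. Thus
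$$TE'\le-8+\tfrac{24}5\ln\tfrac53+\tfrac83\ln3<-2.6 .$$
Finally, $1/5\le|y|\le5$ gives $TE(\Delta)\ge2(T-2\Delta)-\frac{52}5\Delta$. So $T\int_0^\Delta E\ge2T\Delta-7.2\Delta^2>-0.6$. The coefficients of $\cos\phi$ and $\sin\phi$ in $h$ are therefore both positive. ∎

Fix $\Delta_1\in(\Delta_*,T_+)$, $w_0>0$ and $0<\beta<1/2$. Start the odd nodes at $X^0(0)$, the even nodes at $X^0(\Delta_1)$, and all weights at $w_0/\alpha$.

**Theorem 2.** *For sufficiently small $\epsilon$ there is $k_c\in(0,\infty)$, independent of $\alpha$ and $\sigma_c$, with the following property. Fix $k>0$ with $k\ne k_c$, set $\tau=k\alpha^2/\sigma_c$, and let $\sigma_c/\alpha$ be sufficiently small.*

*(a) If $k>k_c$, then eventually all weights stay within $\beta/\alpha$ of $1/\alpha$.*

*(b) If $k<k_c$, the weights between nodes of equal parity tend to $1/\alpha$, while all other weights eventually stay below a negative constant. The mean weight is then eventually below $1/(2\alpha)$.*

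*Proof.* **Reduction.** By symmetry, nodes of equal parity remain identical. The weights between them obey $\tau\dot\sigma=u_j^2(1-\alpha\sigma)$ and tend to $1/\alpha$. The other links make up a fraction $f=\lceil R/2\rceil/R\ge1/2$ of all links.

Apply Lemma 2 with $\delta$ a multiple of $\sigma_c/\alpha$, and use the time variable $\alpha C(0)t/\tau$. Put $\hat C=C/C(0)$. Since $\hat C$ is even and $|\hat C|\le1$, Eq. (6) keeps the two values of $\alpha\sigma$ between the clusters bounded and within $O(\sigma_c/\alpha)$ of each other. Let $w$ be their mean and $\Delta$ the phase difference, both in the averaged variables. Up to errors $O(\sigma_c/\alpha)$ that are uniform in time,

$$
\Delta'=-q\,w\,h(\Delta),\qquad w'=\hat C(\Delta)-w,\qquad q=fk/C(0).
\tag{13}
$$

Choose $\beta'\in(0,\Delta_*)$, and then $\epsilon$, so small that $\hat C>1-\beta/2$ on $[-\beta',\beta']$ and $h>0$ on $[\beta',\Delta_1]$.

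**A unique threshold.** In the region $w>0$, $\Delta_0<\Delta\le\Delta_1$, both variables decrease and

$$
\frac{dw}{d\Delta}=\frac{1+|\hat C(\Delta)|/w}{q\,h(\Delta)} .
\tag{14}
$$

The orbit from $(\Delta_1,w_0)$ has three possible fates. It crosses $w=0$ with $\Delta>\Delta_0$, or it crosses $\Delta=\Delta_0$ with $w>0$, or it converges to $(\Delta_0,0)$. The crossings are transversal, so the first two fates are open in $q$.

By (14), the first fate occurs when $qw_0<\int_{\Delta_0}^{\Delta_1}d\Delta/h$. The second occurs for large $q$, since the drop in $w$ is $O(1/q)$ as long as $w\ge w_0/2$.

The third fate occurs for at most one $q$. Suppose it occurred for $q_1<q_2$. Comparison in (14) gives $w_2>w_1$ on $(\Delta_0,\Delta_1)$. The integral of (14) over this interval is then strictly smaller for $q_2$, although both integrals equal $w_0$.

By connectedness there is a single $q_c$ with the first fate below it and the second above it. Set $k_c=q_cC(0)/f$.

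**Long-time behavior.** If $q>q_c$, then after the crossing $\hat C>0$, the weight $w$ stays bounded away from zero, and $\Delta$ keeps decreasing. For some small $w_*>0$, the orbit enters the interior of
$$\{|\Delta|\le\beta',\ w\ge w_*\}.$$
If $q<q_c$, then just after the crossing the orbit is in the interior of
$$\{\Delta_2\le\Delta\le T-\Delta_2,\ w\le-w_*\},$$
for some $\Delta_2\in(\Delta_0,\Delta_1)$ and some small $w_*>0$.

By Lemma 3 and the oddness of $h$, the field (13) points strictly inward on the boundary of each set. Both the entry in finite time and the trapping therefore survive the errors $O(\sigma_c/\alpha)$. In the first set, the equation for $w$ gives $\limsup|w-1|\le\beta/2+O(\sigma_c/\alpha)$, which proves (a). The second set gives (b). ∎

For these solutions, with $\alpha\sigma(0)$ fixed, the jump lies asymptotically at
$$\tau_c=k_c\,\alpha^2/\sigma_c .$$
The same threshold is crossed when $\alpha$ is varied at fixed $\tau$, so the prefactor of the inverse law itself jumps.

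The limit also depends on the initial state. With the parameters of case (b), a synchronous start sends every weight to $1/\alpha$. The route independence observed in [12] therefore does not hold for all initial conditions.

### 3.5 Discussion

The proof of Theorem 1 uses only an analytic node with an exponentially stable cycle, a linear diffusive coupling with $H\not\equiv0$, and a learning variable that does not vanish identically on the cycle. For equal diffusive coupling in all variables, $H'(0)=1$, so the condition on $H$ is automatic. The theorem thus also holds for rings of van der Pol, Stuart–Landau and Hindmarsh–Rose oscillators coupled in this way, whenever the isolated node has such a cycle.

Theorem 1 describes what the network can do from an open set of initial conditions, and does not predict the outcome of a typical run. Its initial weights are small and specially constructed, unlike the homogeneous ones used in [12]. The sequence takes place during early learning, before forgetting matters. We have not computed $\tau_0$ and do not claim that $\tau=1000$ suffices.

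Theorem 2 uses homogeneous weights and agrees qualitatively with [12], where negative weights survive only under fast adaptation. It concerns parity-symmetric solutions with small $\epsilon$ and weak coupling. Stability against perturbations that break this symmetry is not claimed.

## 4 Conclusions

We have shown that slow Hebb–Oja learning can drive the FHN ring through any prescribed finite sequence of chimera patterns on its free nodes. The transitions are caused by learning and survive perturbations of the initial state. They remain sharp at arbitrarily large size, and they occur for a broad class of oscillators.

The activity-weighted mean weight falls short of $1/\alpha$ by exactly the synchronization error divided by $\alpha$. For two-cluster solutions, the limiting mean weight jumps at an adaptation time scale proportional to $\alpha^2/\sigma_c$.

It remains open which sequences are selected by homogeneous weights and random potentials. It would also be of interest to test whether the jump observed for such data in [12] follows the same $\alpha^2/\sigma_c$ scaling.
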